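# Capacity and Price Competition in Congested Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study firms that invest in the capacity of congestible resources and charge for their use. The firms choose capacities and prices simultaneously, and a fixed volume of customers then settles into a Wardrop equilibrium. For parallel links with affine congestion, Harks and Schedel [8] proved that a pure Nash equilibrium (PNE) exists and that it can be arbitrarily inefficient.

In this paper, we treat arbitrary multi-commodity networks with arbitrary ownership, in which firms price routes. For affine congestion, we show that a PNE exists for any number of firms, provided that no firm is a monopolist and firms may offer rebates on their competitors' routes. Two firms never need rebates, and an equilibrium is obtained from a convex program. With three firms, there may be no PNE without rebates. We then show that a second efficient firm suffices to bound the inefficiency. For arbitrary congestion functions, with or without rebates, every PNE costs at most $9/7$ times the cost at which the second-best firm could serve all customers alone. For affine congestion the factor is $8/7$, and this is tight in the game with rebates.

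## 1 Introduction

Operators of toll roads, communication networks and computing platforms decide how much capacity to build and what to charge. Their customers weigh prices against congestion. Johari, Weintraub and Van Roy [10] and Harks and Schedel [8] analyzed this competition when each firm runs one facility and all customers choose among the same facilities.

Most such markets are networks. A customer needs several resources, which may have different owners, and each resource is shared by customers with different destinations. This makes existence harder to establish. On parallel links, a price increase sends more customers to every rival. In a network, it can also empty a rival's route, and profits are then no longer quasiconcave in the price. Efficiency is in doubt as well, since the price of anarchy is unbounded already for two links [8]. In this article, we address both questions for arbitrary networks.

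### 1.1 Related Work

For parallel links, Johari et al. [10] prove uniqueness of PNE and give conditions for existence, mainly under elastic demand. Xiao et al. [17] and Liu et al. [13] bound the inefficiency in related parallel-link models. Harks and Schedel [8] prove existence and uniqueness for inelastic demand, affine congestion and price caps.

For general networks, Wu et al. [16] show that a profit-maximizing toll road has the socially optimal volume-capacity ratio. The first statement of our Lemma 3.2 is a version of this fact. Equilibria in networks have been computed numerically, see for example [12]. Schmand et al. [15] study investment in series-parallel networks when firms do not set prices. We are not aware of an earlier existence theorem, or an earlier constant bound on the social cost, for capacity and price competition in arbitrary networks.

With fixed capacities, price competition was analyzed by Acemoglu and Ozdaglar for parallel links [1] and parallel paths [2]. Correa et al. [6] obtain existence and optimality in general networks when a regulator chooses a cap for every link. The constant $8/7$ also occurs in [9], for the different problem of choosing a uniform toll cap for two links.

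### 1.2 Our Results and Proof Techniques

In our model, a firm sets a price for each route on which it owns a resource, as with fares or tolls that depend on the itinerary. We call this the *standard game*. In the *game with rebates*, a firm may also pay customers for using any other route, for instance by reselling it at a discount. A firm may want to do so in order to congest a competitor, which is a way of raising rivals' costs in the sense of [14].

Our first main result is that every game with rebates and affine congestion has a PNE, for all networks, ownership structures and numbers of firms (Theorem 4.4). We do not apply a fixed-point theorem to best responses. Instead, we attach to every firm a *fallback flow* that avoids its resources and serves as a dual certificate against all of its deviations. A fixed-point argument produces the equilibrium flow together with these certificates, and the prices are then explicit. Their form resembles the truthful strategies of Bernheim and Whinston [4].

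We next determine for how many firms rebates can be dispensed with. With three firms, the standard game need not have a PNE (Example 4.6). With two firms it always has one, given by a convex program with a logarithmic barrier. If each of the two firms has one route per commodity, the equilibrium loads and capacities are unique (Theorem 5.3).

Our second main result bounds the social cost of every PNE, in both games and for arbitrary congestion functions, by $9/7$ times a second-best benchmark (Theorem 6.1). In particular, if two firms could each realize the social optimum alone, the price of anarchy is at most $9/7$, whatever the network and the other firms. The factor is $5/4$ for the degree-four functions common in traffic models and $8/7$ for affine functions. The benchmark is in the spirit of Bulow and Klemperer [5]. The proof uses a deviation that cuts all margins of a firm by the same percentage. We estimate its effect by the variational-inequality technique of Correa, Schulz and Stier-Moses [7]. Theorem 6.3 gives a bound of $3/2$, for one equilibrium, when each firm owns a single link.

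Unlike [8], we have no price caps, and prices may be negative. We prove tightness only for the factor $8/7$, and only with rebates.

## 2 Model

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ firms and a finite set $E$ of resources. Firm $i$ owns $E_i$, and these sets partition $E$. The customers form finitely many commodities. Commodity $k$ has volume $d_k>0$ and a finite set $\mathcal P_k$ of *routes*, which are nonempty subsets of $E$, for example the paths between two vertices. Routes of different commodities count as distinct, and every resource lies on some route. When $P$ and $k$ occur together, $k$ is the commodity of $P$.

A route *avoids* firm $i$ if $P\cap E_i=\emptyset$. It is a *stand-alone route* of $i$ if $P\subseteq E_i$. We assume that there is **no monopoly**: for all $i$ and $k$, some route of $k$ avoids $i$. Otherwise firm $i$ could raise its profit without bound.

A *flow* is a vector $x=(x_P)\ge0$ with $\sum_{P\in\mathcal P_k}x_P=d_k$ for all $k$. It *uses* $P$ if $x_P>0$, and its *loads* are $x_e=\sum_{P\ni e}x_P$. For $g\in\mathbb R^E$ and $F\subseteq E$, write $g(F)=\sum_{e\in F}g_e$.

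A strategy $s_i$ of firm $i$ consists of capacities $z_e\ge0$ for $e\in E_i$ and prices $p_{iP}\in\mathbb R$ for all routes. If $P$ avoids $i$, we require $p_{iP}=0$ in the standard game and $p_{iP}\le0$ in the game with rebates. Write $p_{-i,P}=\sum_{j\ne i}p_{jP}$. A resource with $z_e>0$ has congestion
$$\ell_e(x_e)=f_e(x_e/z_e),$$
where $f_e:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ is continuously differentiable, strictly increasing and unbounded. The game is *affine* if $f_e(u)=a_eu+b_e$ for all $e$.

A route is *open* if all its resources have positive capacity. Its cost is then $\sum_{e\in P}\ell_e(x_e)+\sum_ip_{iP}$. A *Wardrop flow* uses, for each commodity $k$, only open routes of minimum cost $K_k$. We use two standard facts [3]. A Wardrop flow exists if congestion is continuous and nondecreasing and every commodity has an open route. If congestion is strictly increasing, all Wardrop flows have the same loads.

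Capacity costs $\gamma_e>0$ per unit, so firm $i$ earns
$$\Pi_i(s,x)=\sum_Pp_{iP}x_P-\sum_{e\in E_i}\gamma_ez_e .$$
A profile $s$ together with a Wardrop flow $x$ is a *PNE* if $\Pi_i(s,x)\ge\Pi_i((\tilde s_i,s_{-i}),y)$ for every firm $i$, every strategy $\tilde s_i$ and every Wardrop flow $y$ of $(\tilde s_i,s_{-i})$. We show after Lemma 3.1 that this treatment of ties is immaterial.

The *social cost* is $\mathrm{SC}=L+I$, where $L=\sum_{e:z_e>0}x_e\ell_e(x_e)$ is the total congestion and $I=\sum_e\gamma_ez_e$ the total investment. The customers' total cost is
$$T:=\sum_kd_kK_k=\mathrm{SC}+\sum_i\Pi_i. \tag{1}$$

The *unit cost* of a resource is $c_e=\min_{u>0}\,(f_e(u)+\gamma_e/u)$, and we fix a minimizer $u_e$. The *waste* $x_e\ell_e(x_e)+\gamma_ez_e-c_ex_e$ is nonnegative, and we take it to be zero if $z_e=x_e=0$. Capacities are *efficient* if there is no waste. In that case $z_e>0$ holds exactly if $x_e>0$. The ratio $x_e/z_e$ is then a minimizer, and its first-order condition reads
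$$x_e^2\,\ell_e'(x_e)=\gamma_ez_e. \tag{2}$$
In an affine game, put $h_e=\sqrt{a_e\gamma_e}$. Then $c_e=b_e+2h_e$, and the efficient capacity for a load $x_e>0$ gives
$$\ell_e(y)=b_e+h_e+r_e\,(y-x_e),\qquad r_e:=h_e/x_e .$$

## 3 Analysis of Best Responses

We derive a necessary condition for best responses (Subsection 3.1) and a sufficient one (Subsection 3.2). Both apply to the standard game and to the game with rebates.

Fix a profile $s$, a Wardrop flow $x$ and a firm $i$, and abbreviate $\ell_e=\ell_e(x_e)$. Let $R_i$ be the set of resources outside $E_i$ with positive capacity. A route $P$ is *available* to $i$ if $P\subseteq E_i\cup R_i$. Its *margin* is then
$$m_P=K_k-c(P\cap E_i)-\ell(P\setminus E_i)-p_{-i,P}.$$
This is what firm $i$ earns per customer if it has efficient capacities and prices $P$ so that it costs $K_k$. Write $m\cdot y=\sum_Pm_Py_P$. Three facts follow directly from the definitions.

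- **(M1)** $\Pi_i(s,x)=m\cdot x-W_i$, where $W_i\ge0$ is the total waste on $E_i$.
- **(M2)** If $P$ avoids $i$, then $m_P\le p_{iP}\le0$. If moreover $x$ uses $P$, then $m_P=p_{iP}$.
- **(M3)** If $P$ is a stand-alone route of $i$, then $m_P\ge K_k-c(P)$.

### 3.1 A Necessary Condition

Put $\mu_P=p_{iP}$ for the available routes that avoid $i$, and $\mu_P=m_P$ for the other available routes. Then $\mu\ge m$, with equality on the routes used by $x$ and on the stand-alone routes of $i$. The next lemma describes the deviation that cuts $\mu$ by a fraction $t$.

**Lemma 3.1.** *For every $t\in(0,1)$, firm $i$ has a strategy $s_i^t$ such that $(s^t_i,s_{-i})$ has a Wardrop flow. Every such flow $y$ gives firm $i$ the profit $(1-t)\,\mu\cdot y$ and satisfies*
$$t\,\mu\cdot y\ \ge\ t\,m\cdot v-\sum_{e\in R_i}\bigl(\ell_e(y_e)-\ell_e(x_e)\bigr)(v_e-y_e) \tag{3}$$
*for every flow $v$ that uses only routes used by $x$ and stand-alone routes of $i$.*

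*Proof.* On an available route $P$, firm $i$ charges $(1-t)\mu_P+\sum_{e\in P\cap E_i}\gamma_e/u_e$. On all other routes it charges $0$. These prices are admissible in both games.

Consider the auxiliary routing game on the available routes in which each $e\in E_i$ has the constant congestion $f_e(u_e)$. At a flow $y$, route $P$ costs
$$K_k+(\mu_P-m_P)-t\mu_P+\sum_{e\in P\cap R_i}\bigl(\ell_e(y_e)-\ell_e(x_e)\bigr). \tag{4}$$
Let $y$ be a Wardrop flow of this game, and let firm $i$ install the capacities $y_e/u_e$. This defines $s_i^t$. At $y$, every open route has the cost (4), so $y$ is a Wardrop flow of $(s_i^t,s_{-i})$. Any other Wardrop flow of this profile has the same loads. Hence it induces the same route costs and is also a Wardrop flow of the auxiliary game.

The terms $\gamma_e/u_e$ in the prices pay exactly for the capacities, so the profit is $(1-t)\,\mu\cdot y$. By the Wardrop condition, $v$ costs at least as much as $y$ under the route costs (4). Since $(\mu-m)\cdot v=0$ and $(\mu-m)\cdot y\ge0$, this gives (3). ∎

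For $v=x$, the sum in (3) is nonpositive. So $s_i^t$ guarantees a profit of at least $(1-t)\,m\cdot x\ge(1-t)\Pi_i(s,x)$ under every Wardrop flow. Apply this to the profile and flow that result from a profitable deviation. It follows that a firm that can gain under some Wardrop flow can also gain under all of them.

**Lemma 3.2.** *Let $(s,x)$ be a PNE. Then capacities are efficient, and $\Pi_i=m\cdot x\ge0$ for every firm $i$. Moreover, let $w$ be a flow obtained from $x$ by moving customers to stand-alone routes of $i$, and put $\xi_e=x_e-w_e\ge0$ for $e\in R_i$. Then*
$$m\cdot(w-x)\ \le\ \Pi_i+\min\Bigl\{\tfrac14\sum_{e\in R_i}\ell_e'(x_e)\,\xi_e^2,\ \ 2\sum_{e\in R_i}\ell_e(x_e)\,\xi_e\Bigr\}. \tag{5}$$

*Proof.* We have just seen that $\Pi_i\ge(1-t)\,m\cdot x$ for all $t\in(0,1)$. Letting $t\to1$ gives $\Pi_i\ge0$. Letting $t\to0$ and using (M1) gives $W_i=0$ and $\Pi_i=m\cdot x$.

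In Lemma 3.1, the equilibrium condition yields $\mu\cdot y\le\Pi_i/(1-t)$. If $v_e\le x_e$, the summand for $e$ in (3) can be positive only when $v_e<y_e<x_e$.

First take $v=x+t(w-x)$. A positive summand is then at most
$$(x_e-y_e)(y_e-v_e)\max_{[v_e,x_e]}\ell_e'\ \le\ \tfrac14t^2\xi_e^2\max_{[v_e,x_e]}\ell_e' .$$
Thus (3) gives
$$\frac{t\,\Pi_i}{1-t}\ \ge\ t\,\Pi_i+t^2\,m\cdot(w-x)-\frac{t^2}4\sum_{e\in R_i}\xi_e^2\max_{[v_e,x_e]}\ell_e' .$$
Subtract $t\,\Pi_i$, divide by $t^2$ and let $t\to0$. This proves the first bound.

Now take $v=w$ and $t=1/2$. Each summand is at most $\ell_e(x_e)\xi_e$, so (3) gives $\Pi_i\ge\frac12\,m\cdot w-\sum_{e\in R_i}\ell_e(x_e)\xi_e$. Since $\Pi_i=m\cdot x$, this is the second bound. ∎

### 3.2 A Sufficient Condition

After any deviation, the customers can still take the open routes that avoid the deviator. A flow on these routes therefore limits what the deviator can collect.

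**Lemma 3.3.** *Let the game be affine and the capacities efficient. Let $\lambda$ be a flow that uses only open routes that avoid $i$ and have $m_P=0$. Put $\psi_e=r_e(\lambda_e-x_e)$ for $e\in R_i$ and $\psi_e=0$ otherwise. Then every deviation of firm $i$, with any Wardrop flow $y$, earns at most*
$$\Pi_i(s,x)+\sum_P\bigl(m_P+\psi(P)\bigr)(y_P-x_P)-\sum_{e\in R_i}r_e(y_e-x_e)^2. \tag{6}$$
*In particular, firm $i$ has no profitable deviation if $x$ uses only routes that maximize $m_P+\psi(P)$ among the available routes of their commodity.*

*Proof.* Let $\tilde K_k$ be the costs and $\tilde W_i$ the waste of firm $i$ after the deviation. Put $\delta_e=r_e(y_e-x_e)$ for $e\in R_i$ and $\delta_e=0$ otherwise. The margin of an available route after the deviation is $m_P+\tilde K_k-K_k-\delta(P)$. By (M1), the new profit is
$$m\cdot y+\sum_kd_k(\tilde K_k-K_k)-\sum_{e\in R_i}\delta_ey_e-\tilde W_i .$$
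A route $P$ used by $\lambda$ stays open, and firm $i$ cannot charge a positive price on it. Since $m_P=0$, we get
$$\tilde K_k\le K_k+\delta(P). \tag{7}$$
Multiplying by $\lambda_P$ and summing gives $\sum_kd_k(\tilde K_k-K_k)\le\sum_e\delta_e\lambda_e$. The new profit is therefore at most $m\cdot y+\sum_{e\in R_i}\delta_e(\lambda_e-y_e)$. This equals (6), because $\Pi_i(s,x)=m\cdot x$ and
$$\delta_e(\lambda_e-y_e)=\psi_e(y_e-x_e)-r_e(y_e-x_e)^2. \qquad ∎$$

The deviation earns exactly (6) if it has no waste and (7) is tight on all routes used by $\lambda$.

## 4 Existence of Equilibria

In this section the game is affine. We first construct a flow together with a certificate for every firm (Lemma 4.2), and then derive prices from them (Lemma 4.3).

**Definition 4.1.** A *balanced system* consists of a flow $x$ and, for every firm $i$, a *fallback flow* $\lambda^i$ on routes that avoid $i$ and a vector $\psi^i\in\mathbb R^E$ that vanishes on $E_i$. With $\Psi=\sum_i\psi^i$, the following must hold.

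- **(B1)** $\psi^i_e\,x_e=h_e(\lambda^i_e-x_e)$ for all $i$ and all $e\notin E_i$.
- **(B2)** $\lambda^i$ uses only routes that attain $\sigma^i_k:=\min\{\psi^i(P):P\in\mathcal P_k\text{ avoids }i\}$.
- **(B3)** $x$ uses only routes that attain $\rho_k:=\min\{c(P)-\Psi(P):P\in\mathcal P_k\}$.

**Lemma 4.2.** *A balanced system exists.*

*Proof.* Fix $\varepsilon>0$. The tuples $(x,\lambda^1,\dots,\lambda^n)$ of flows in which $\lambda^i$ avoids $i$ form a polytope. It is nonempty because there is no monopoly. For each tuple define
$$\psi^i_e=\frac{h_e(\lambda^i_e-x_e)}{x_e+\varepsilon}\quad(e\notin E_i),\qquad \psi^i_e=0\quad(e\in E_i). \tag{8}$$
Map the tuple to the set of all tuples that satisfy (B2) and (B3) for these vectors $\psi^i$. This is the set of minimizers of a linear function that depends continuously on the tuple. The correspondence thus has nonempty convex values and a closed graph, and by Kakutani's theorem [11] it has a fixed point.

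We bound the $\psi^i$ at such a fixed point independently of $\varepsilon$. Clearly $\psi^i_e\ge-h_e$. Let $D=\sum_kd_k$ and $\omega=\min_kd_k/|\mathcal P_k|$. Every commodity $k$ has a route $Q$ with $x_Q\ge\omega$, and on its resources $\psi^i_e\le h_eD/\omega$. By (B3),
$$\rho_k=c(Q)-\Psi(Q)\ge-n\,h(E)D/\omega .$$
Any resource $e$ lies on a route $P$ of some commodity $k$, and for every $i$,
$$\rho_k\le c(P)-\Psi(P)\le c(E)+n\,h(E)-\psi^i_e .$$
Together these inequalities bound $\psi^i_e$ from above.

Let $\varepsilon\to0$ along a sequence on which all flows and all $\psi^i$ converge. Conditions (B2) and (B3) are closed, and (8) turns into (B1). ∎

**Lemma 4.3.** *For every balanced system, the game with rebates has a PNE with flow $x$ and costs $K_k=\rho_k+\sum_i\sigma^i_k$.*

*Proof.* Install the efficient capacities $z_e=x_e/u_e$. Split the slack $c(P)-\Psi(P)-\rho_k\ge0$ of each route into shares $\eta_{iP}\ge0$, with $\eta_{iP}=0$ if $P$ avoids $i$. Define
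$$p_{iP}=h(P\cap E_i)+\sigma^i_k-\psi^i(P)-\eta_{iP}. \tag{9}$$
If $P$ avoids $i$, then $p_{iP}\le0$ by the definition of $\sigma_k^i$. So the prices are admissible. Summing (9) over $i$ gives
$$b(P)+h(P)+\sum_ip_{iP}=K_k\qquad\text{for every route }P. \tag{10}$$
Hence all open routes cost $K_k$, and $x$ is a Wardrop flow.

Fix a firm $i$. By (9) and (10), an available route has the margin
$$m_P=p_{iP}-h(P\cap E_i)=\sigma^i_k-\psi^i(P)-\eta_{iP}.$$
We apply Lemma 3.3 with $\lambda=\lambda^i$. By (B1), $x_e=0$ implies $\lambda^i_e=0$, so the routes used by $\lambda^i$ are open. By (B2), their margin is zero. By (B1) again, the vector $\psi$ of Lemma 3.3 agrees with $\psi^i$ on $E_i\cup R_i$. Thus
$$m_P+\psi(P)=\sigma^i_k-\eta_{iP}\le\sigma^i_k$$
on all available routes. By (B3), equality holds on the routes used by $x$. So firm $i$ has no profitable deviation. ∎

Lemmas 4.2 and 4.3 together prove the first main result.

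**Theorem 4.4.** *Every affine capacity and price competition game with rebates has a pure Nash equilibrium.*

As in Bertrand competition with unequal costs, this equilibrium may offer unused routes below cost.

**Remark 4.5.** The prices (9) simplify in two cases.

*Parallel links.* Let there be one commodity, and let each firm own one resource, which forms a route. Some resource used by $\lambda^i$ has $\lambda^i_e\ge x_e$, so $\sigma^i\ge0$. An open rival resource with $\lambda^i_e=0$ would have $\psi^i_e=-h_e<\sigma^i$, which is impossible. Hence $\psi^i_e=\sigma^i$ on all open rival resources, and no rebate is paid.

*One source.* Let the routes be all paths from a common source to the commodities' sinks in an acyclic graph. Let $\phi^i$ be the distances from the source for the lengths $\psi^i_e$ outside $E_i$ and a sufficiently large length on $E_i$. Let $\pi$ be the distances for the lengths $c_e-\Psi_e$. For an arc $e=(v,v')$, put $\eta_e=c_e-\Psi_e-\pi(v')+\pi(v)\ge0$. Let firm $i$ charge
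$$h_e-\eta_e+\phi^i(v')-\phi^i(v)\ \text{ if }e\in E_i,\qquad \phi^i(v')-\phi^i(v)-\psi^i_e\le0\ \text{ otherwise.}$$
Along each route these charges sum to (9), with $\eta_{iP}=\eta(P\cap E_i)$. So in such networks Theorem 4.4 also holds when prices and rebates must be set per link.

The following example shows that the theorem fails without rebates.

**Example 4.6.** Firm $e\in\{1,2,3\}$ owns resource $e$. Let $a_e=\gamma_e=1$, $b_1=b_2=1$ and $b_3=0$, so that $c_1=c_2=3$ and $c_3=2$. There are two commodities of volume $1$. Commodity $\mathsf A$ can use resource 1 or 2, and commodity $\mathsf B$ can use resource 2 or 3.

Suppose that the standard game has a PNE. All four routes are open, since otherwise some firm could raise a price without bound. Both routes of a commodity have the same cost, since otherwise the cheaper firm could raise its price. By Lemma 3.2, capacities are efficient, so $x_e>0$ and $r_e=1/x_e$. Let $x_{2\mathsf A}$ and $x_{2\mathsf B}$ be the sales of firm 2.

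Firm 1 can change its sales by a small amount $\tau$, keeping its capacity efficient and its route tied with that of firm 2. If this changes $K_{\mathsf A}$ by $-\theta\tau$, its profit becomes $(K_{\mathsf A}-c_1-\theta\tau)(x_1+\tau)$. Assume $x_{2\mathsf B}=0$.

- For $\tau<0$, resource 2 becomes more congested and $\mathsf B$ stays away from it. So $\theta=1/x_2$, and equilibrium requires $K_{\mathsf A}-c_1\ge x_1/x_2$.
- For $\tau>0$, some customers of $\mathsf B$ move to resource 2, and the loads $x_2$ and $x_3$ fall by the same factor. So $\theta=1/(x_2+x_3)$, and equilibrium requires $K_{\mathsf A}-c_1\le x_1/(x_2+x_3)$.

These conditions contradict each other, so $x_{2\mathsf B}>0$. The same argument for firm 3 gives $x_{2\mathsf A}>0$.

The deviation with $\tau>0$ for firm 3 now yields $K_{\mathsf B}-c_3\le x_3/(x_1+x_2)<1$. Hence $K_{\mathsf B}<c_2$, and firm 2 loses money on $\mathsf B$. It gains by pricing $\mathsf B$ out and keeping the efficient capacity for $x_{2\mathsf A}$. So there is no PNE.

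## 5 Uniqueness of Equilibria

We now consider affine games with two firms. We show that rebates are unnecessary, and that a single convex program describes the equilibrium.

Throughout, $j$ denotes the firm other than $i$. As there is no monopoly, each firm $i$ has a stand-alone route for each commodity $k$. Let $P^i_k$ be one that minimizes $c(P)$. Let $D_e$ be the total volume of the commodities $k$ with $e\in P^1_k\cup P^2_k$. Consider
$$\text{(Q)}\qquad\min\sum_{e:\,D_e>0}\bigl((c_e+h_e)\,x_e-h_eD_e\ln x_e\bigr)\quad\text{over the flows that use only the routes }P^i_k .$$
The objective is finite when every commodity is split evenly, and it is strictly convex in the loads. So (Q) has an optimal solution. Its loads are unique, and they are positive wherever $D_e>0$.

For a feasible flow with positive loads on these resources, put
$$\sigma^i_k=\sum_{e\in P^j_k}h_e\frac{D_e-x_e}{x_e}\ge0,\qquad\kappa^i_k=c(P^i_k)+\sigma^i_k .$$
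The derivative of the objective with respect to the flow on $P^i_k$ is $\kappa^i_k-\sigma^1_k-\sigma^2_k$. Hence $x$ is optimal if and only if
$$x\text{ uses }P^i_k\text{ only when }\kappa^i_k\le\kappa^j_k. \tag{11}$$

Suppose that capacities are efficient and that $P^1_k$ and $P^2_k$ both cost $K_k$ for all $k$. Then Lemma 3.3 applies to firm $i$ with the flow $\lambda$ that sends each commodity along $P^j_k$, and
$$m_P+\psi(P)=\begin{cases}\sigma^i_k&\text{for }P=P^j_k,\\ \sigma^i_k+K_k-\kappa^i_k&\text{for }P=P^i_k.\end{cases} \tag{12}$$

**Lemma 5.1.** *Every optimal solution $x$ of (Q) is the flow of a PNE of the standard game in which all prices are nonnegative.*

*Proof.* Install efficient capacities and put $K_k=\max\{\kappa^1_k,\kappa^2_k\}$. On $P^i_k$, firm $i$ charges $K_k-b(P^i_k)-h(P^i_k)>0$. On every other route that meets $E_i$, it charges a very large price. Then $x$ is a Wardrop flow and (12) holds.

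On the other stand-alone routes of $i$, the value $m_P+\psi(P)=K_k-c(P)$ is at most that of $P^i_k$. On all remaining available routes it is smaller, because of the large prices of firm $j$. Since $K_k\ge\kappa^i_k$, the route $P^i_k$ is thus a maximizer. If $x$ uses $P^j_k$, then $K_k=\kappa^i_k$ by (11), so $P^j_k$ is a maximizer too. Lemma 3.3 completes the proof. ∎

**Lemma 5.2.** *If $\mathcal P_k=\{P^1_k,P^2_k\}$ for all $k$, then the flow of every PNE of the standard game solves (Q).*

*Proof.* As in Example 4.6, all routes are open, both routes of a commodity cost $K_k$, and capacities are efficient. So all loads are positive and (12) holds.

Firm $i$ can induce any flow $y$ near $x$ by installing efficient capacities and pricing each $P^i_k$ so that it ties with $P^j_k$. This deviation earns exactly (6). Therefore $x$ uses only maximizers of $m_P+\psi(P)$. If $x$ uses $P^i_k$, this condition gives $K_k\ge\kappa^i_k$ for firm $i$, and $K_k\le\kappa^j_k$ for firm $j$. So (11) holds. ∎

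The two lemmas, together with the efficiency of equilibrium capacities, give the following.

**Theorem 5.3.** *Every affine standard game with two firms has a PNE with nonnegative prices whose flow solves (Q). If each commodity has exactly two routes, all PNE have the same loads and the same capacities.*

## 6 Quality of Equilibria

We return to arbitrary congestion functions and any number of firms. The optimal social cost is $\mathrm{OPT}=\sum_kd_k\min_{P\in\mathcal P_k}c(P)$.

The price of anarchy is unbounded in our model, as it is in [8]. For two parallel links with $b_1=b_2=0$, $h_1=1$, $h_2=M$ and unit volume, the solution of (Q) satisfies $3-1/x_1=M(3-1/x_2)$. This forces $x_2\ge1/3$, so $\mathrm{SC}\ge2M/3$ while $\mathrm{OPT}\le2$. Any bound must therefore involve the second-best firm.

Let $c^i_k$ be the minimum of $c(P)$ over the stand-alone routes of firm $i$ for commodity $k$, or $\infty$ if there are none. Firm $i$ can serve all customers alone at the social cost $\mathrm{OPT}_i=\sum_kd_kc^i_k$. Let $c^{(2)}_k$ be the second smallest of $c^1_k,\dots,c^n_k$.

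**Theorem 6.1.** *Consider any PNE of the standard game or of the game with rebates. Let $\beta$ be either of the following.*

*(a) $\beta=\frac12(\mathrm{OPT}_i+\mathrm{OPT}_j)$ for any two distinct firms $i$ and $j$.*

*(b) $\beta=\sum_kd_kc^{(2)}_k$, provided that every route is a stand-alone route.*

*Then $\mathrm{SC}\le\frac97\beta$. If all $f_e$ are polynomials of degree at most $\Delta$ with nonnegative coefficients, then also*
$$\mathrm{SC}\le\frac{4\Delta+4}{3\Delta+4}\,\beta .$$

*Proof.* We may assume $\beta<\infty$. Put $Z=\min\{I/4,\,2L\}$. We claim that in both cases
$$\sum_{i\in N}\Pi_i\ \ge\ T-\beta-Z. \tag{13}$$

In case (a), let $w$ send all customers along cheapest stand-alone routes of $i$. Then $m\cdot w\ge T-\mathrm{OPT}_i$ by (M3), and $\xi_e=x_e$ on $R_i$. By (2), the minimum in (5) is at most $Z$. Since $m\cdot x=\Pi_i$, Lemma 3.2 gives
$$2\Pi_i\ge T-\mathrm{OPT}_i-Z .$$
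The same holds for $j$. Averaging the two inequalities gives (13), because all other profits are nonnegative.

In case (b), assign each route $P$ used by $x$ to a firm $i$ that it avoids and that has $c^i_k\le c^{(2)}_k$. One of the two best firms for $k$ qualifies. Let $w^i$ arise from $x$ by moving the customers on the routes assigned to $i$ to cheapest stand-alone routes of $i$. Let $\xi^i$ be the loads removed in this way, so that $\sum_i\xi^i_e=x_e$.

By (M2) and (M3), moving a customer of commodity $k$ raises the margin of firm $i$ by at least $K_k-c^{(2)}_k$. The left-hand sides of (5) therefore sum over all firms to at least $T-\beta$. The minima sum to at most $Z$, by (2) and since $\sum_i(\xi^i_e)^2\le x_e^2$. This gives (13).

By (1) and (13), the profits cancel, and
$$\mathrm{SC}\le\beta+I/4\qquad\text{and}\qquad\mathrm{SC}\le\beta+2L .$$
Adding eight times the first inequality to the second yields $9\,\mathrm{SC}\le9\beta+2\,\mathrm{SC}$, that is, $\mathrm{SC}\le\frac97\beta$.

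For polynomials, $uf_e'(u)\le\Delta f_e(u)$, so (2) gives $I\le\Delta L$. Hence $I\le\frac{\Delta}{\Delta+1}\mathrm{SC}$, and the first inequality yields the second claim. ∎

For affine games the factor is $8/7$. With rebates, it cannot be improved in case (a).

**Example 6.2.** Let $\varepsilon>0$ and $q\ge2$. There are commodities $\mathsf A$ and $\mathsf B$ of volume $1/2$ and $\mathsf C$ of volume $1$. Every route is a single resource.

- Each of $q$ *small* firms owns one resource with $h_e=1$ and $b_e=\varepsilon$, which all commodities can use.
- Firm 1 owns three resources, dedicated to $\mathsf A$, $\mathsf B$ and $\mathsf C$. Their unit costs are $\varepsilon$, $\varepsilon+\frac12$ and $\varepsilon+\frac12+\frac q{q-1}$.
- Firm 2 is like firm 1, with $\mathsf A$ and $\mathsf B$ exchanged.

Call the two resources of unit cost $\varepsilon$ *cheap*. Let $x$ send $\mathsf A$ and $\mathsf B$ to the cheap resources and spread $\mathsf C$ evenly over the small firms. The fallback flow of each firm agrees with $x$, except that the firm's own customers are spread evenly over the (other) small firms.

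For $i\in\{1,2\}$, let $\psi^i$ be $0$ on $E_i$ and on the cheap resources, and $1/2$ elsewhere. For a small firm $j$, let $\psi^j$ be $1/(q-1)$ on the resources of the other small firms and on the two resources dedicated to $\mathsf C$, and $0$ elsewhere.

Conditions (B1) and (B2) are immediate. Condition (B3) holds because $c_e-\Psi_e=\varepsilon$ for every resource. By Lemma 4.3, $x$ is the flow of a PNE, and
$$\mathrm{SC}=2+2\varepsilon,\qquad\mathrm{OPT}_1=\mathrm{OPT}_2=2\varepsilon+\frac34+\frac q{q-1}.$$
The ratio tends to $8/7$ as $\varepsilon\to0$ and $q\to\infty$.

Theorem 6.1 says nothing if no firm can serve a route alone. For such networks, competition on every link still yields a good equilibrium.

**Theorem 6.3.** *Consider an affine game with rebates in which the routes of each commodity are all paths between two vertices of a directed multigraph. Assume that every firm owns one arc and that every arc has a parallel arc. Let $\bar c_e$ be the second smallest unit cost among $e$ and its parallel arcs. Then some PNE satisfies $K_k\le\frac32\min_{P\in\mathcal P_k}\bar c(P)$ for all $k$. In particular,*
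$$\mathrm{SC}\le\tfrac32\sum_kd_k\min_{P\in\mathcal P_k}\bar c(P).$$

*Proof.* Consider a fixed point from the proof of Lemma 4.2. By (8) and (B2), $\lambda^i$ minimizes the convex function
$$\sum_{g\notin E_i}\frac{h_g(\lambda_g-x_g)^2}{x_g+\varepsilon}$$
over the flows that avoid $i$. Let $e$ and $e'$ be parallel arcs with owners $i$ and $i'$. Compare $\lambda^i$ with the flow obtained from $x$ by moving the load of $e$ to $e'$. This gives $|\lambda^i_{e'}-x_{e'}|\le x_e$, and so $\psi^i_{e'}\le h_{e'}x_e/(x_{e'}+\varepsilon)$. Together with the symmetric bound, we obtain
$$\min\{\psi^i_{e'},\psi^{i'}_e\}\le\sqrt{h_eh_{e'}}\le\tfrac12\max\{c_e,c_{e'}\}.$$
This inequality persists in the limit, which is a balanced system.

Take a route of commodity $k$ that minimizes $\bar c$. For each of its arcs, name the two cheapest arcs with the same endpoints $e$ and $e'$, in such a way that the owner $i$ of $e$ has $\psi^i_{e'}\le\bar c_e/2$. The arcs $e$ form a route $P$ that also minimizes $\bar c$, and $c(P)\le\bar c(P)$.

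If $i$ owns an arc $e$ of $P$, then replacing $e$ by $e'$ shows that $\sigma^i_k\le\psi^i(P)+\bar c_e/2$. For all other firms, $\sigma^i_k\le\psi^i(P)$. Also $\rho_k\le c(P)-\Psi(P)$. The PNE of Lemma 4.3 therefore has
$$K_k=\rho_k+\sum_i\sigma^i_k\le c(P)+\tfrac12\bar c(P)\le\tfrac32\bar c(P).$$
Finally, $\mathrm{SC}\le T$ by (1) and Lemma 3.2. ∎
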